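\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newcommand{\R}{\mathbb R}
\newcommand{\bT}{\mathbf T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bW}{\mathbf W}
\newcommand{\bB}{\mathbf B}
\newcommand{\bI}{\mathbf I}
\newcommand{\bL}{\mathbf L}
\newcommand{\bd}{\mathbf d}
\newcommand{\Rep}{\operatorname{Re}}
\newcommand{\Imp}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{An elementary analysis of the Kuramoto model on graphs.\\
Asymptotic stability of the incoherent state and bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiba and Medvedev proved that, below the critical coupling strength, the incoherent state of the
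Kuramoto model (KM) on graphs is asymptotically stable for the linearized mean field equation.
Their proof rests on the generalized spectral theory. We deduce the theorem from one energy
identity and Plancherel's theorem. The argument covers the whole subcritical range, and it
applies to every bounded frequency density and to all square integrable initial data.

We then turn to the pitchfork bifurcation, which the same authors analyzed formally under the
hypothesis that a center manifold exists. Without this hypothesis, we construct the bifurcating
steady states, prove the formula for their order parameter, and show that they have no growing
modes. Erd\H{o}s-R\'enyi graphs, small-world graphs, and twisted states on a circle serve as examples.
\end{abstract}

\section{Introduction}

Kuramoto observed that a large population of phase oscillators with random frequencies remains
incoherent until the coupling strength reaches a critical value, and then begins to synchronize
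\cite{Kur75}. Even the first half of this statement is delicate. The linearization about the
incoherent state has continuous spectrum on the imaginary axis \cite{StrMir91}, and perturbations
decay only weakly, by a mechanism similar to Landau damping \cite{SMM92}. For all-to-all coupling,
rigorous treatments were given by Chiba \cite{Chi15a}, by Dietert \cite{Die16}, and by Fernandez,
G\'erard-Varet, and Giacomin \cite{FGG16} (see \cite{DieFer18} for a review).

Chiba and Medvedev extended the theory to convergent graph sequences. In \cite{CM1}, they justified
the mean field limit and found the critical coupling. In \cite[Theorem~4.1]{CM2}, they proved linear
asymptotic stability of the incoherent state below the critical value. To this end, they constructed
a rigged Hilbert space, continued the resolvent across the continuous spectrum \cite{Chi15b}, located
the generalized eigenvalues, and deformed the contour in the Laplace inversion formula. With the same
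tools, and assuming the existence of a center manifold, they derived formulas for the bifurcating
solutions. The main goal of this paper is a short proof of their stability theorem. The second goal
is a direct proof of their bifurcation formulas.

We first recall the model. The limit of the graph sequence is a symmetric measurable function
$W:I^2\to[-1,1]$, $I=[0,1]$. The intrinsic frequencies have a probability density $g$. The
conditional density $\rho(t,\theta,\omega,x)$ of the phase $\theta\in\mathbb S=\R/2\pi\mathbb Z$
satisfies
\begin{equation}\label{MF}
\partial_t\rho+\partial_\theta\left\{\rho\left(\omega+K\Imp(e^{-i\theta}h)\right)\right\}=0,
\end{equation}
where $K$ is the coupling strength and
\[
h(t,x)=\int_I\int_\R\int_{\mathbb S}W(x,y)e^{i\theta}\rho(t,\theta,\omega,y)g(\omega)\,
d\theta\, d\omega\, dy
\]
is the order parameter. The incoherent state is $\rho=1/(2\pi)$. The network enters through the
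compact self-adjoint operator $\bW$ on $L^2(I)$ and the top of its spectrum,
\[
\bW[f](x)=\int_I W(x,y)f(y)\,dy,\qquad \mu_{max}=\sup_{\|f\|=1}(\bW f,f)\ge0 .
\]
In \cite{CM2}, $g$ is even, unimodal, and real analytic, with finite moments. The critical value is
\begin{equation}\label{Kc}
K_c^+=\frac{2}{\pi g(0)\mu_{max}}.
\end{equation}
The steady states that appear for $K>K_c^+$ are \emph{partially locked}. This means that, with
$Kh(x)=b(x)e^{i\Phi(x)}$ and $b\ge0$, they have the form
\begin{equation}\label{PLS}
\rho=\begin{cases}
\delta\bigl(\theta-\Phi-\arcsin(\omega/b)\bigr), & |\omega|<b,\\[3pt]
\dfrac{\sqrt{\omega^2-b^2}}{2\pi|\omega-b\sin(\theta-\Phi)|}, & |\omega|>b.
\end{cases}
\end{equation}

After fixing the notation in Section~\ref{sec.prelim}, we prove the stability theorem in
Section~\ref{sec.asympt} (cf.~Theorem~\ref{thm.asympt}). Let $u(t)$ be the average over $\omega$ of the
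first Fourier coefficient of $\rho$. We show that $\|u(t)\|^2$ is an exact time derivative.
Plancherel's theorem then bounds the contribution of the coupling to $\int\|u\|^2dt$ by $K/K_c^+$
times this same integral. Thus the integral is finite, and the solution is asymptotic to a solution
of the uncoupled problem. The proof requires no resolvent, no characteristic equation, and no complex
analysis.

Two alternatives to the generalized spectral theory are known from the all-to-all case. The first
reduces the problem to a Volterra equation \cite{SMM92,Die16,FGG16,DieFer18}. It relies on a
Paley--Wiener theorem for the resolvent kernel, on integrability of the Fourier transform $\hat g$,
and on a separate proof that the characteristic equation has no roots in the closed right half-plane.
None of these steps is needed here. The second, which is the closest to ours, is Dietert's weighted
energy estimate \cite[Theorem~1]{Die16}. It applies even to the nonlinear equation, but requires
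$K<2/\int_0^\infty|\hat g|$. This range is the full subcritical one only if $\hat g\ge0$, which fails,
for instance, for $g\propto e^{-\omega^4}$. Our two ingredients are classical in other contexts.
Inequality \eqref{planch} below and its use to obtain scattering belong to Kato's theory of smooth
perturbations \cite{Kato66}. Testing a Volterra equation against its solution is the usual way to
treat kernels of positive type \cite{GLS90}. The observation made here is that the two together
give exactly the constant \eqref{Kc}, whatever the signs of the other eigenvalues of $\bW$.

Sections~\ref{sec.bif} and \ref{sec.bif2} are independent of Section~\ref{sec.asympt}. They deal with
the bifurcations with one- and two-dimensional null spaces. We obtain the steady states from the
self-consistency equation, whose network version was derived and formally expanded by Restrepo, Ott,
and Hunt \cite{ROH05}. We then exclude growing modes, as Mirollo and Strogatz \cite{MirStr07} did for
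all-to-all coupling. All unconditional stability statements below concern linearized equations. As in
\cite{CM2}, nonlinear stability and the existence of a center manifold are not proved. If the latter
is assumed, the amplitude equation of \cite[\S5.2]{CM2} follows from our results
(cf.~Remark~\ref{rem.center}).

\section{Preliminaries}\label{sec.prelim}

We take $K\ge0$, since the model is unchanged when $(K,W)$ is replaced by $(-K,-W)$. The norm and the
inner product of $L^2(I)$ carry no subscript. Note that $\|\bW f\|_\infty\le\|f\|$, because $|W|\le1$.

\subsection{Fourier transform}

For $z_j=\int_{\mathbb S}e^{ij\theta}\rho\,d\theta$, Equation \eqref{MF} becomes
\begin{equation}\label{Fourier}
\dot z_j=ij\omega z_j+\frac{jK}{2}\left(hz_{j-1}-\bar hz_{j+1}\right),\quad j\ge1,\qquad z_0=1,
\end{equation}
where $h=\bP z_1$ and $\bP f=\bW\int_\R f(\omega,\cdot)g(\omega)\,d\omega$. At the incoherent state,
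$z_j=0$ for all $j\ge1$, and the linearized system is
\begin{align}
\dot z_1&=\bT z_1:=i\omega z_1+\frac K2\bP z_1,\label{dZ1}\\
\dot z_j&=ij\omega z_j,\qquad j\ge2.\label{dZj}
\end{align}

\subsection{The phase space}

We work in $H=L^2(\R\times I,g(\omega)\,d\omega\,dx)$ and regard functions of $x$ as elements of $H$.
Acting in the variable $x$, the operator $\bW$ is self-adjoint on $H$, has norm at most $1$, commutes
with multiplication by $e^{i\omega t}$, and satisfies
\begin{equation}\label{form}
(\bW f,f)_H\le\mu_{max}\|f\|_H^2 .
\end{equation}
Since $\bP$ is bounded, for every $\phi\in H$ Picard iteration gives a unique continuous $H$-valued
solution $z_1(t)=e^{t\bT}\phi$ of \eqref{dZ1}, understood in the integral form
\begin{equation}\label{Duhamel}
z_1(t)=e^{i\omega t}\phi+\frac K2\int_0^te^{i\omega(t-\tau)}\bP z_1(\tau)\,d\tau .
\end{equation}

The theorem in \cite{CM2} is stated for a rigged Hilbert space $X\subset H\subset X'$. The elements
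of $X$ are holomorphic in $\omega$ near the closed upper half-plane and grow there at most
exponentially. A function $f\in H$ acts on $\psi\in X$ by $\langle f,\psi\rangle=(f,\bar\psi)_H$, and
the weak dual topology on $X'$ is that of pointwise convergence on $X$. Therefore, weak convergence
in $H$ implies convergence in the weak dual topology. The only property of $X$ that we need for
Theorem~\ref{thm.asympt} is its continuous inclusion in $H$.

\subsection{The eigenvalue problem}\label{sec.EV}

This subsection is not used in the proof of Theorem~\ref{thm.asympt}. Here and in
Sections~\ref{sec.bif} and \ref{sec.bif2}, we assume that $\mu_{max}>0$ and that
\begin{equation}\label{G}
g \text{ is smooth, even, and strictly decreasing on } [0,\infty).
\end{equation}
The densities considered in \cite{CM2} satisfy \eqref{G}. Let $\bW w=\mu_{max}w$, $w\ne0$, and
$\lambda>0$. Then $w/(\lambda-i\omega)$ is an eigenfunction of $\bT$ with eigenvalue $\lambda$,
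provided
\[
\frac{2}{K\mu_{max}}=D(\lambda):=\int_\R\frac{g(\omega)\,d\omega}{\lambda-i\omega}
=\int_\R\frac{g(\lambda y)\,dy}{1+y^2}.
\]
The function $D$ decreases from $\pi g(0)$ to $0$, and as $\lambda\to0+$,
\begin{equation}\label{g1}
\frac{\pi g(0)-D(\lambda)}{\lambda}=\int_\R\frac{g(0)-g(\omega)}{\lambda^2+\omega^2}\,d\omega
\longrightarrow\int_\R\frac{g(0)-g(\omega)}{\omega^2}\,d\omega=:\frac1{g_1}\in(0,\infty).
\end{equation}
Hence, for $\epsilon=K-K_c^+>0$, the operator $\bT$ has a positive eigenvalue
\begin{equation}\label{lambda}
\lambda(K)=p_1\epsilon+o(\epsilon),\qquad p_1=\frac{2g_1}{(K_c^+)^2\mu_{max}} .
\end{equation}

\section{Asymptotic stability of the incoherent state}\label{sec.asympt}

In this section, $g$ is an arbitrary bounded probability density. Set
\[
\gamma=\|g\|_\infty,\qquad \kappa=\frac{\pi\gamma\mu_{max}K}{2}.
\]
If $g$ is even and unimodal, then $\gamma=g(0)$, and the condition $\kappa<1$ says that
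$K\in[0,K_c^+)$. Thus, the following result contains \cite[Theorem~4.1]{CM2}.

\begin{thm}\label{thm.asympt}
Let $\kappa<1$. Every solution of \eqref{dZ1}, \eqref{dZj} with $z_j(0)\in H$ satisfies, for all
$j\ge1$,
\begin{gather}
\sup_{t\ge0}\|z_j(t)\|_H\le\Bigl(1+\frac{\pi\gamma K}{1-\kappa}\Bigr)\|z_j(0)\|_H,\label{bounded}\\
\lim_{t\to\infty}(z_j(t),\psi)_H=0\qquad\forall\psi\in H.\label{weak}
\end{gather}
In particular, for initial data in $X$, the incoherent state is asymptotically stable in the weak
dual topology. Moreover, $\|h(t,\cdot)\|_\infty\to0$ as $t\to\infty$.
\end{thm}

\begin{proof}
For $f,\psi\in H$, the function $g\int_If\bar\psi\,dx$ is integrable on $\R$. By the
Riemann--Lebesgue lemma,
\begin{equation}\label{RL}
(e^{i\omega t}f,\psi)_H\to0\quad\text{as } t\to\infty .
\end{equation}
This settles the case $j\ge2$, in which $z_j(t)=e^{ij\omega t}z_j(0)$.

For $j=1$, let $\phi=z_1(0)$ and
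\[
u(t)=\int_\R z_1(t)\,g\,d\omega\in L^2(I),\qquad
a(t)=\int_0^te^{-i\omega\tau}u(\tau)\,d\tau\in H,\qquad
E(t)=\int_0^t\|u(\tau)\|^2d\tau .
\]
Since $\bP z_1=\bW u$, Equation \eqref{Duhamel} reads
\begin{equation}\label{profile}
z_1(t)=e^{i\omega t}\Bigl(\phi+\frac K2\bW a(t)\Bigr).
\end{equation}
As a function of $\omega$, the difference $a(t)-a(t')$ is the Fourier transform of
$u\mathbf 1_{[t',t]}$. Using $g\le\gamma$ and Plancherel's theorem, we have
\begin{equation}\label{planch}
\|a(t)-a(t')\|_H^2\le2\pi\gamma\bigl(E(t)-E(t')\bigr),\qquad 0\le t'\le t .
\end{equation}
On the other hand, $u=e^{i\omega t}\dot a$, so \eqref{profile} and the symmetry of $\bW$ yield the
energy identity
\begin{equation}\label{energy}
\|u\|^2=\Rep(z_1,u)_H=\Rep\Bigl(\phi+\frac K2\bW a,\dot a\Bigr)_H
=\frac{d}{dt}\Bigl[\Rep(\phi,a)_H+\frac K4(\bW a,a)_H\Bigr].
\end{equation}
We integrate it over $[0,t]$ and apply \eqref{form} and \eqref{planch} with $t'=0$:
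\[
E\le\|\phi\|_H\|a\|_H+\frac{K\mu_{max}}4\|a\|_H^2\le\|\phi\|_H\sqrt{2\pi\gamma E}+\kappa E .
\]
Because $E(t)$ is finite and $\kappa<1$, it follows that
\begin{equation}\label{apriori}
E(t)\le\frac{2\pi\gamma\|\phi\|_H^2}{(1-\kappa)^2},\qquad
\|a(t)\|_H\le\frac{2\pi\gamma\|\phi\|_H}{1-\kappa}\qquad\forall t\ge0 .
\end{equation}
The second bound and \eqref{profile} give \eqref{bounded}. By the first bound, the nondecreasing
function $E$ has a finite limit. Then \eqref{planch} shows that $a(t)$ converges in $H$. Hence, for
some $\phi_\infty\in H$,
\begin{equation}\label{scatter}
\|z_1(t)-e^{i\omega t}\phi_\infty\|_H\to0,
\end{equation}
and \eqref{weak} follows from \eqref{RL}. Finally, \eqref{scatter} implies
$\|h\|_\infty\le\|u\|=\|\int_\R e^{i\omega t}\phi_\infty g\,d\omega\|+o(1)$. This tends to zero by the
Riemann--Lebesgue lemma for almost every $x$ and dominated convergence.
\end{proof}

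\begin{rem}
Under the assumptions of \S\ref{sec.EV}, the range of $K$ is optimal. For $K>K_c^+$, $\bT$ has a
positive eigenvalue. For $K=K_c^+$ and $\phi=w$, the Laplace transform of $u$ is
$D(\lambda)\bigl(1-D(\lambda)/(\pi g(0))\bigr)^{-1}w$. By \eqref{g1}, it is not $o(1/\lambda)$ as
$\lambda\to0+$, so $(u(t),w)$ does not tend to zero.
\end{rem}

The theorem in \cite{CM2} does not state a rate of decay, but the contour deformation used there
produces an exponential one. For completeness, we recover it. For $f\in H$, let
$m_f(t)=\int_\R e^{i\omega t}fg\,d\omega$, and call $f$ \emph{regular} if $\|m_f(t)\|$ decays
exponentially as $t\to+\infty$. This is a condition on the uncoupled problem only. It holds whenever
the path of integration can be moved to a line $\Imp\omega=\delta>0$ on which $\|fg\|$ is integrable.
For example, if $g$ is Gaussian, then every $f\in X$ is regular.

\begin{cor}
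Let $\kappa<1$, and let the constant $1$, $\phi=z_1(0)$, and $\psi$ be regular. Then
$\|h(t,\cdot)\|_\infty$ and $\langle z_1(t),\psi\rangle$ decay exponentially.
\end{cor}

\begin{proof}
By \eqref{Duhamel}, $u=m_\phi+\frac K2m_1*\bW u$, where $*$ denotes convolution on $[0,\infty)$.
Thus, $U=e^{\varepsilon t}u$ solves
\begin{equation}\label{Volterra}
U=e^{\varepsilon t}m_\phi+\frac K2(m_1+n_\varepsilon)*\bW U,\qquad
n_\varepsilon=(e^{\varepsilon t}-1)m_1 .
\end{equation}
Fix $\varepsilon>0$ below the three decay rates and so small that
$\frac K2\|n_\varepsilon\|_{L^1(0,\infty)}<1-\kappa$. With
$A(t)=\int_0^te^{-i\omega\tau}U\,d\tau$, the computations in \eqref{planch} and \eqref{energy} give
\[
\frac K2\Rep\int_0^t(m_1*\bW U,U)\,d\tau=\frac K4(\bW A,A)_H\le\kappa\int_0^t\|U\|^2d\tau .
\]
Testing \eqref{Volterra} against $U$ on $[0,t]$ and using Young's inequality for the term with
$n_\varepsilon$, we find that $\int_0^\infty\|U\|^2dt<\infty$. The Cauchy--Schwarz inequality,
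applied in \eqref{Volterra} and in
\[
\langle z_1(t),\psi\rangle=\langle e^{i\omega t}\phi,\psi\rangle
+\frac K2\int_0^t\int_I m_\psi(t-\tau)\,\bW u(\tau)\,dx\,d\tau ,
\]
shows that $\|u\|$ and the last integral are $O(e^{-\varepsilon t})$. For the assertion about
$\langle z_1(t),\psi\rangle$, regularity of the pair $\phi,\psi$ is understood to include exponential
decay of the uncoupled term $\langle e^{i\omega t}\phi,\psi\rangle$. For Gaussian $g$ and
$\phi,\psi\in X$, it follows from the same shift of the path.
\end{proof}

\section{Bifurcation with a one-dimensional null space}\label{sec.bif}

From now on, we assume \eqref{G}. As the formulas in \cite{CM2} require, we also assume that
$g''(0)<0$, and we set
\[
\epsilon=K-K_c^+,\qquad p_2=\frac{-g''(0)}{\pi^3g(0)^4\mu_{max}^3}.
\]
By \eqref{lambda}, the incoherent state is linearly unstable for $\epsilon>0$. The next theorem
describes the states that bifurcate from it. Growing modes are defined in Definition~\ref{df.mode}.

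\begin{thm}\label{thm.fork}
Let $\mu_{max}$ be a simple eigenvalue of $\bW$ with a real eigenfunction $w$, $\|w\|=1$. For $K$ near
$K_c^+$, partially locked steady states with small nonzero $h\in L^\infty(I)$ exist if and only if
$K>K_c^+$. They are unique up to a rotation by a constant angle $\varphi$, they have no growing
modes, and
\begin{equation}\label{fork}
h=e^{i\varphi}\,\frac{g(0)^2\pi^{3/2}}{\sqrt{-g''(0)}}\,\mu_{max}^{3/2}\,
\frac{w}{\|w\|_{L^4}^2}\sqrt{K-K_c^+}+O(\epsilon^{3/2})\quad\text{in } L^\infty(I).
\end{equation}
\end{thm}

The function $C(x)$ in \cite[(5.2)]{CM2} equals $\|w\|_{L^4}^4/w(x)^2$. Thus, the modulus of
\eqref{fork} is the bifurcation formula \cite[(5.1)]{CM2}. We first describe the steady states and
give a criterion for their stability. Neither step uses the simplicity of $\mu_{max}$.

\subsection{Preparation}

For $b\ge0$ and $\Imp\omega>0$, let
\[
s=\sqrt{b^2-\omega^2},\quad \Rep s>0,\qquad \beta=\frac{b}{s-i\omega}.
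\]
These functions are holomorphic in $\omega$ and extend continuously to the real axis, where changing
the sign of $\omega$ conjugates them. For $|\omega|<b$, we have $s>0$ and
$\beta=e^{i\arcsin(\omega/b)}$. For $|\omega|>b$, both $s$ and $\beta$ are purely imaginary, and
$|\beta|<1$. Further,
\begin{equation}\label{beta}
b\beta=s+i\omega,\qquad i\omega\beta+\frac b2(1-\beta^2)=0 .
\end{equation}

The distribution \eqref{PLS} is a point mass or a Poisson kernel, with Fourier coefficients
$z_j=(e^{i\Phi}\beta)^j$ (cf.~\cite{OttAnt08,DFG18}). By \eqref{beta}, they annihilate the right-hand
side of \eqref{Fourier} when $Kh=be^{i\Phi}$. It remains to impose $h=\bP z_1$. Since $g$ is even,
\[
\int_\R\beta g\,d\omega=bF(b),\qquad
F(b):=2\int_0^{\pi/2}\cos^2\vartheta\;g(b\sin\vartheta)\,d\vartheta .
\]
Therefore, the partially locked steady states correspond to the solutions $v=Kh\in L^\infty(I)$ of the
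self-consistency equation (cf.~\cite{ROH05})
\begin{equation}\label{SC}
v=K\bW\bigl[F(|v|)v\bigr].
\end{equation}
The function $F$ is smooth, even, and positive. It decreases strictly to zero on $[0,\infty)$, and
\begin{equation}\label{Taylor}
K_c^+\mu_{max}F(b)=1+\frac{g''(0)}{8g(0)}b^2+O(b^4)=1-\frac{p_2b^2}{(K_c^+)^3}+O(b^4).
\end{equation}

To linearize \eqref{Fourier} about such a state, write $z_j=e^{ij\Phi}(\beta^j+\zeta_j)$ and
$Kh=e^{i\Phi}(b+\eta)$. For $\zeta=(\zeta_1,\zeta_2,\dots)$, we obtain
\begin{equation}\label{lin}
\dot\zeta=\bL\zeta+\frac12(\eta-\beta^2\bar\eta)\,\bd,\qquad
\eta=Ke^{-i\Phi}\bP(e^{i\Phi}\zeta_1),
\end{equation}
where
\[
(\bL\zeta)_j=j\Bigl(i\omega\zeta_j+\frac b2(\zeta_{j-1}-\zeta_{j+1})\Bigr),\quad\zeta_0=0,\qquad
\bd_j=j\beta^{j-1}.
\]
Relations \eqref{beta} imply $\bL\bd=-s\bd$.

\begin{df}\label{df.mode}
A sequence of functions $\xi=(\xi_j)$ is admissible if $\xi_1\in H$ and, for almost every
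$(\omega,x)$, $\xi$ is the sum of a bounded sequence and a multiple of $\bd$. A growing mode is a
nonzero solution $\zeta=e^{\lambda t}\xi+e^{\bar\lambda t}\xi'$ of \eqref{lin} with $\Rep\lambda>0$ and
admissible $\xi,\xi'$. We may and do take $\Imp\lambda\ge0$, and $\xi'=\xi$ if $\lambda$ is real.
\end{df}

Bounded sequences account for perturbations of $\rho$ by arbitrary finite measures on $\mathbb S$, and
multiples of $\bd$ account for displacements of the locked phases. Two exponentials are needed because
\eqref{lin} is only real linear.

\subsection{The stability criterion}

Growing modes are governed by the integrals (cf.~\cite{MirStr07,DFG18})
\[
\chi_\pm(\lambda,b)=\frac12\int_\R\frac{1\mp\beta^2}{\lambda+s}\,g(\omega)\,d\omega,\qquad
\Rep\lambda>0 .
\]
Note that $|\chi_\pm|\le1/\Rep\lambda$.

\begin{lem}\label{lem.chi}
Let $b\ge0$ and $\Rep\lambda>0$. If $\Imp\lambda>0$, then $\Imp\chi_\pm<0$. If $\lambda$ is real, then
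$0<\chi_\pm<F(b)$.
\end{lem}

\begin{proof}
The function $f_\pm=(1\mp\beta^2)/(\lambda+s)$ is holomorphic in the upper half-plane and equals
$i/\omega+O(|\omega|^{-2})$ at infinity. By Cauchy's theorem, $\int_{-R}^Rf_\pm\,d\omega\to\pi$ as
$R\to\infty$. The even part of $f_\pm$ on the real axis is
\[
k_\pm(\omega)=(1\mp\Rep\beta^2)\times\begin{cases}
(\lambda+s)^{-1}, & 0<\omega<b,\\
\lambda(\lambda^2+\omega^2-b^2)^{-1}, & \omega>b,
\end{cases}
\]
where the first factor is positive. Thus $\int_0^\infty k_\pm\,d\omega=\pi/2$, and for every
$\Omega\ge0$,
\begin{equation}\label{subtract}
\chi_\pm=\int_0^\infty k_\pm g\,d\omega
=\frac\pi2g(\Omega)+\int_0^\infty k_\pm(\omega)\bigl(g(\omega)-g(\Omega)\bigr)d\omega .
\end{equation}

If $\Imp\lambda>0$, take $\Omega=\sqrt{b^2+|\lambda|^2}$. Then $\Imp k_\pm$ has the sign of
$\omega-\Omega$, while $g(\omega)-g(\Omega)$ has the opposite sign. Hence $\Imp\chi_\pm<0$.

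If $\lambda$ is real, then $k_\pm>0$, so $\chi_\pm>0$. Take $\Omega=b$. The part of the last integral
in \eqref{subtract} over $(b,\infty)$ is negative. On $(0,b)$, we substitute $\omega=b\sin\vartheta$ and
use $d\omega/(\lambda+s)\le d\vartheta$. This gives
\[
\chi_\pm<\int_0^{\pi/2}(1\mp\cos2\vartheta)\,g(b\sin\vartheta)\,d\vartheta
\le\int_0^{\pi/2}(1+\cos2\vartheta)\,g(b\sin\vartheta)\,d\vartheta=F(b),
\]
where the second inequality holds because $g(b\sin\vartheta)$ is nonincreasing in $\vartheta$.
\end{proof}

\begin{lem}\label{lem.stable}
Let $v=be^{i\Phi}$ solve \eqref{SC}. If the self-adjoint operator
$\bB=K\sqrt{F(b)}\,\bW\sqrt{F(b)}$ on $L^2(I)$ satisfies $\bB\le\bI$, then the corresponding steady
state has no growing modes.
\end{lem}

\begin{proof}
Let $\Rep\lambda>0$. We first fix $(\omega,x)$ with $|\omega|\ne b$ and show that $\bL r=\lambda r$ and
$r_j=c\,\bd_j+O(1)$ imply $r=0$. As in the energy estimate of \cite{Die16}, multiplication by
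$\bar r_j/j$ produces a telescoping sum:
\[
\Rep\lambda\sum_{j=1}^n\frac{|r_j|^2}{j}=-\frac b2\Rep(r_{n+1}\bar r_n).
\]
If $r$ were unbounded, we would have $|\omega|<b$, $c\neq0$, and
$\Rep(r_{n+1}\bar r_n)=n^2|c|^2\Rep\beta+O(n)>0$ for large $n$, which is impossible. So $r$ is bounded
and the series converges. Then $\liminf|r_n|=0$, and the sum of the series is zero.

Now suppose that $\zeta$ is a growing mode, and write
\[
\eta=e^{\lambda t}\eta_1+e^{\bar\lambda t}\bar\eta_2,\qquad
\int_\R\zeta_1g\,d\omega=e^{\lambda t}u_1+e^{\bar\lambda t}\bar u_2 ,
\]
where the first terms come from $\xi$ and the second terms from $\xi'$. From \eqref{lin},
$\bL\bd=-s\bd$, and the uniqueness just proved,
\begin{equation}\label{xi}
\xi=\frac{\eta_1-\beta^2\eta_2}{2(\lambda+s)}\,\bd,\qquad
\xi'=\frac{\bar\eta_2-\beta^2\bar\eta_1}{2(\bar\lambda+s)}\,\bd .
\end{equation}
We integrate the first components against $g$ and use the symmetry $\omega\mapsto-\omega$ to get
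\[
u_1\pm u_2=\chi_\pm\,(\eta_1\pm\eta_2),\qquad\chi_\pm=\chi_\pm(\lambda,b(x)).
\]
Since $\eta_1=Ke^{-i\Phi}\bW[e^{i\Phi}u_1]$ and $\bB\le\bI$, the number $(u_1,\eta_1)$ is real and does
not exceed $\int_I|u_1|^2/F(b)\,dx$. The analogous statement holds for $(u_2,\eta_2)$. By the
parallelogram law,
\[
\sum_\pm\int_I\chi_\pm|\eta_1\pm\eta_2|^2dx=2(u_1,\eta_1)+2(u_2,\eta_2)
\le\sum_\pm\int_I\frac{|\chi_\pm|^2}{F(b)}|\eta_1\pm\eta_2|^2dx ,
\]
and in particular the left-hand side is real. We now apply Lemma~\ref{lem.chi}. If $\Imp\lambda>0$,
then $\Imp\chi_\pm<0$. If $\lambda$ is real, then $\chi_\pm>\chi_\pm^2/F(b)$. In either case
$\eta_1\pm\eta_2=0$. By \eqref{xi}, $\zeta=0$, a contradiction.
\end{proof}

\subsection{The bifurcating branch}

\begin{proof}[Proof of Theorem~\ref{thm.fork}]
Let $Y$ be the space of real functions in $L^\infty(I)$ orthogonal to $w$. The operator
$\bI-\mu_{max}^{-1}\bW$ is invertible on $Y$, because $\mu_{max}$ is simple and $\bW$ is compact on
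$L^2(I)$ and maps it into $L^\infty(I)$. Following Crandall and Rabinowitz \cite{CraRab71}, we
substitute $v=\alpha(w+\psi)$, $\alpha\in\R$, $\psi\in Y$, into \eqref{SC} and divide by $\alpha$:
\begin{equation}\label{scaled}
w+\psi-K\bW\bigl[F(\alpha(w+\psi))(w+\psi)\bigr]=0 .
\end{equation}
The left-hand side is a smooth map into $L^\infty(I;\R)$, even in $\alpha$, and it vanishes at
$(\alpha,K,\psi)=(0,K_c^+,0)$. Its derivative in $(K,\psi)$ at this point is the isomorphism
\[
(k,\psi)\mapsto-kw/K_c^++(\bI-\mu_{max}^{-1}\bW)\psi .
\]
By the implicit function theorem, the nearby solutions form a smooth curve $K(\alpha),\psi(\alpha)$.
It is even in $\alpha$, so $\psi=O(\alpha^2)$. Taking the inner product of \eqref{scaled} with $w$ and
using \eqref{Taylor}, we obtain
\[
\frac{K_c^+}{K}=1-\frac{p_2\|w\|_{L^4}^4}{(K_c^+)^3}\alpha^2+O(\alpha^4),\qquad\text{i.e.,}\qquad
\epsilon=p_2\|w\|_{L^4}^4\Bigl(\frac{\alpha}{K_c^+}\Bigr)^2+O(\alpha^4).
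\]
This equation has exactly one pair of small nonzero roots $\pm\alpha$ for small $\epsilon>0$, and none
for $\epsilon\le0$. Since $h=v/K$ and \eqref{SC} is invariant under rotations, \eqref{fork} follows.

Next, let $v\ne0$ be any complex solution of \eqref{SC} with $\|v\|_\infty+|\epsilon|$ small. The
operator $\bB$ of Lemma~\ref{lem.stable} is close in norm to $\mu_{max}^{-1}\bW$. By the min-max
principle, it has at most one eigenvalue in $[1,\infty)$, counting multiplicity. By \eqref{SC},
$\sqrt{F(|v|)}\,v$ is an eigenfunction of $\bB$ with eigenvalue $1$. Therefore $\bB\le\bI$, and there
are no growing modes. Moreover, $1$ is a simple eigenvalue and $\bB$ has a real kernel, so $v$ is real
after a rotation. Write $v=\alpha w+v^\perp$, $v^\perp\in Y$. As $\|v\|_\infty+|\epsilon|\to0$,
\[
(\bI-\mu_{max}^{-1}\bW)v^\perp=\bW\bigl[(KF(v)-\mu_{max}^{-1})v\bigr]=o(\|v\|_\infty).
\]
Hence $\alpha\ne0$ and $v^\perp/\alpha$ is small in $Y$, so $v$ lies on the curve found above.
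\end{proof}

\begin{rem}\label{rem.center}
Suppose, as in \cite{CM2}, that the dynamics near the bifurcation reduces to a smooth center manifold.
By this we mean a rotation invariant family of invariant manifolds with coordinate $c=(h,w)$, which
contains the small steady states above and carries the eigenvalue \eqref{lambda}. By symmetry, the
reduced equation has the form $\dot c=c\,(q_1\epsilon+q_2|c|^2+o(|\epsilon|+|c|^2))$. Formula
\eqref{lambda} determines $q_1$, and then \eqref{fork} determines $q_2$. To leading order,
\[
\dot c=p_1c\left(\epsilon-p_2\|w\|_{L^4}^4|c|^2\right).
\]
This is the amplitude equation of \cite[\S5.2]{CM2}. Under this hypothesis, the circle \eqref{fork}
is attracting within the center manifold.
\end{rem}

\subsection{Examples}

For Erd\H{o}s-R\'enyi graphs, $W\equiv p\in(0,1)$ and $\mu_{max}=p$. For small-world graphs, $W=1-p$ if
the distance between $x$ and $y$ on $\R/\mathbb Z$ is at most $r$, and $W=p$ otherwise, with
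$p,r\in(0,1/2)$. In this case, $\mu_{max}=2r+p-4pr$. Both kernels are positive and
$\int_IW(x,y)\,dy$ is constant, so $\mu_{max}$ is simple and $w\equiv1$. Theorem~\ref{thm.fork} gives
$|h|=\sqrt{\epsilon/p_2}+O(\epsilon^{3/2})$.

\section{Bifurcation with a two-dimensional null space}\label{sec.bif2}

\subsection{The twisted states}

Let $W(x,y)=G(x-y)$, where $G$ is even and $1$-periodic. The Fourier modes diagonalize $\bW$, so
$\mu_{max}$ has eigenfunctions $w_\pm=e^{\pm2\pi imx}$ for some integer $m\ge0$. When $m\ge1$ and these
span the eigenspace, the formal reduction in \cite[\S6]{CM2} predicts two stable families of twisted
states near $K_c^+$. Related states were studied for Lorentzian frequencies in \cite{OWL14}.
Lemma~\ref{lem.stable} applies to the two families for every $K>K_c^+$ and for any multiplicity of
$\mu_{max}$.

\begin{thm}\label{thm.twist}
For every $K>K_c^+$, there is a unique $b>0$ with $K\mu_{max}F(b)=1$. The functions
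$h^\pm=K^{-1}be^{i\varphi}w_\pm$, $\varphi\in\R$, are the order parameters of partially locked steady
states without growing modes. As $K\to K_c^++0$,
\[
h^\pm=\sqrt{\frac{K-K_c^+}{p_2}}\,e^{i\varphi}w_\pm+O(\epsilon^{3/2}).
\]
\end{thm}

\begin{proof}
The number $b$ exists and is unique, because $F$ decreases strictly from $1/(K_c^+\mu_{max})$ to $0$.
Since $|w_\pm|\equiv1$, the function $v=be^{i\varphi}w_\pm$ solves \eqref{SC}, and
$\bB=\mu_{max}^{-1}\bW\le\bI$. Thus Lemma~\ref{lem.stable} applies. The expansion follows from
\eqref{Taylor}.
\end{proof}

\subsection{Example}

For $W(x,y)=\cos2\pi(x-y)$, we have $m=1$ and $\mu_{max}=1/2$. Hence $K_c^+=4/(\pi g(0))$ and
$p_2=-8g''(0)/(\pi^3g(0)^4)$. Theorem~\ref{thm.twist} yields the partially locked $1$-twisted states
that were observed numerically in \cite[\S6.2]{CM2}.

\end{document}
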